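\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\foc}{foc}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title[Sharp estimates on convexity radius]{Sharp Local Estimates on Convexity Radius from a Single Distance Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a point of a complete Riemannian manifold, $l(p)$ the length of a shortest geodesic loop at $p$, and $\foc$ the focal radius. We prove the following curvature-free results:
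\begin{enumerate}
\item if $r<\frac14l(p)$ and $\foc>r$ on the sphere $\partial B_r(p)$, then $B_r(p)$ is strongly convex if and only if $\foc(q)\ge r-d(p,q)$ for all $q\in B_r(p)$;
\item $\conv(p)\ge\min\{b,\foc(B_b(p)),\frac14l(p)\}$ for every $b>0$, and this is optimal for all values of the three terms;
\item $\frac12m\le\conv(p)\le m$, where $m=\min\{\inj(p),\inf_q(d(p,q)+\foc(q))\}$, and both constants are sharp.
\end{enumerate}
These improve an estimate of Xu, which involves the focal radius on the whole ball of radius $\inj(p)$. We also show that the longest geodesics in a ball are its diameters, assuming only that short geodesics with endpoints on its boundary have no conjugate points.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a connected complete Riemannian manifold of dimension $n\ge2$ without boundary. We write $B_r(p)$, $\bar B_r(p)$ and $S_r(p)$ for the open ball, the closed ball and the sphere of radius $r$ about $p$. An open set is \emph{convex} if every two of its points are joined in $M$ by exactly one minimal geodesic, and this geodesic stays in the set. An open ball is \emph{strongly convex} if all open balls contained in it are convex. The \emph{convexity radius} $\conv(p)$ is the supremum of those $r$ for which $B_r(p)$ is strongly convex (\cite{Kl,Xu}).

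The \emph{focal radius} $\foc(p)$ (\cite{Dib}) is the supremum of those $T$ such that $\langle J',J\rangle>0$ on $(0,T)$ for every non-trivial normal Jacobi field $J$ with $J(0)=0$ along a unit-speed geodesic from $p$. For $A\subset M$ we put $\foc(A)=\inf_A\foc$, and likewise for the other radii. Let $l(p)\in(0,\infty]$ be the length of a shortest non-trivial geodesic loop at $p$. By Klingenberg's lemma \cite{Kl59}, the injectivity radius and the conjugate radius are related by
\begin{equation}\label{eq-kling}
\inj(p)=\min\{\conj(p),\tfrac12l(p)\}.
\end{equation}

Whitehead \cite{Wh} showed that $\conv(p)>0$. Dibble \cite{Dib} found the global formula $\conv(M)=\min\{\foc(M),\frac12\inj(M)\}$, and left open whether Klingenberg's lemma has a pointwise counterpart for the convexity radius. Mei (see the account in \cite{Xu}) obtained $\conv(p)\ge\frac12\min\{\pi/\sqrt K,\inj(p)\}$ when the sectional curvature is at most $K$. The best pointwise estimate known to us is due to Xu \cite[Theorem 1.1]{Xu}:
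\begin{equation}\label{ineq-xu}
\conv(p)\ge\min\{\foc(U),\tfrac12\inj(p)\},\qquad U=B_{\inj(p)}(p).
\end{equation}
The set $U$ may be far larger than the ball whose convexity is in question. Xu's proof that $B_r(p)$ is strongly convex uses the bound $\foc\ge r$ on $B_{2r}(p)$, and a variant for concentric balls (\cite[Theorem 3.4]{Xu}) uses instead a lower bound $2r$ for a conjugate radius at all points of $B_r(p)$.

Some condition on the focal radius inside the ball is unavoidable. Since $\conv$ is $1$-Lipschitz and $\conv\le\foc$ (\cite{Dib,Xu}), we have $\conv\le\foc_*$, where
$$\foc_*(p)=\inf_{q\in M}\bigl(d(p,q)+\foc(q)\bigr).$$
Our main result says that, apart from this necessary condition, a focal bound is needed on one sphere only.

\begin{theorem}\label{thm-main}
Let $0<r<\frac14l(p)$, and suppose that $\foc(x)>r$ for all $x\in S_r(p)$. Then $B_r(p)$ is strongly convex if and only if $r\le\foc_*(p)$, that is, if and only if
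\begin{equation}\label{cond-necessary}
\foc(q)\ge r-d(p,q)\qquad\text{for all }q\in B_r(p).
\end{equation}
\end{theorem}

In particular, the ball $U$ in \eqref{ineq-xu} can be shrunk to the convex ball itself.

\begin{corollary}\label{cor-local}
For every $p\in M$ and every $b\in(0,\infty]$,
\begin{equation}\label{ineq-local}
\conv(p)\ge\min\{b,\ \foc(B_b(p)),\ \tfrac14l(p)\}.
\end{equation}
\end{corollary}

The choice $b=\inj(p)$ gives back \eqref{ineq-xu}. In Example \ref{ex-shell} the right side of \eqref{ineq-xu} is arbitrarily small, while \eqref{ineq-local} is arbitrarily close to an equality. In fact Theorem \ref{thm-main} always determines the convexity radius up to a factor of two.

\begin{corollary}\label{cor-twosided}
For every $p\in M$,
\begin{equation}\label{ineq-twosided}
\tfrac12\min\{\foc_*(p),\inj(p)\}\le\conv(p)\le\min\{\foc_*(p),\inj(p)\}.
\end{equation}
\end{corollary}

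One would like to drop the hypothesis on the sphere in Theorem \ref{thm-main}, and so obtain $\conv(p)\ge\min\{\foc_*(p),\frac14l(p)\}$. This is false. The next theorem shows that none of the above bounds can be improved.

\begin{theorem}\label{thm-optimal}
The following hold in each dimension $n\ge2$.
\begin{enumerate}[(\ref{thm-optimal}.1)]
\item For any $a,b,\lambda\in(0,\infty)$, the infimum of $\conv(p)$ over all $(M,p)$ with $\foc(B_b(p))\ge a$ and $l(p)\ge\lambda$ equals $\min\{a,b,\frac14\lambda\}$.
\item For any $\epsilon>0$ there is $(M,p)$ with $\inj(p)=\infty$, $\foc_*(p)\ge1$ and $\conv(p)\le\frac12+\epsilon$. The hypothesis $\foc(x)>r$ in Theorem \ref{thm-main} cannot be weakened to $\foc(x)>cr$ for any constant $c<1$.
\item Both constants in \eqref{ineq-twosided} are sharp, whichever of the two terms realizes the minimum.
\end{enumerate}
\end{theorem}

Our method also applies to the length of geodesics in a ball. Let us call the sphere $S_r(p)$ \emph{regular} if $0<r<\inj(p)$ and no geodesic of length at most $2r$ with both endpoints on $S_r(p)$ contains a pair of conjugate points. For $r<\inj(p)$ this holds if $\conj>2r$ on $S_r(p)$, and also if $\foc>r$ on $S_r(p)$ (Lemma \ref{lem-index}). A \emph{diameter} of $\bar B_r(p)$ is a geodesic of length $2r$ with midpoint $p$.

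\begin{theorem}\label{thm-length}
If $S_r(p)$ is regular, then every geodesic in $\bar B_r(p)$ has length at most $2r$, with equality only for diameters.
\end{theorem}

Gulliver \cite{Gu} proved the length bound for $r<\min\{\inj(p),\pi/(2\sqrt K)\}$, and Xu \cite[Theorem 1.6]{Xu} proved it for open balls with $r\le\min\{\inj(p),\frac12\conj(U)\}$. Under Xu's hypothesis all spheres of smaller radius are regular, so Theorem \ref{thm-length} contains his result.

The main tool for Theorem \ref{thm-main} is a form of Klingenberg's lemma for a distance sphere. We call $x,y$ a \emph{cut pair} if $y$ is a cut point of $x$.

\begin{lemma}[Klingenberg's lemma for a sphere]\label{lem-sphere}
Suppose that $S_r(p)$ is regular and $l(p)>4r$. Then any two points of $S_r(p)$ are joined by exactly one geodesic of length at most $2r$, and $\bar B_r(p)$ contains no cut pair.
\end{lemma}

It yields a pointwise alternative of the kind considered by Dibble.

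\begin{corollary}\label{cor-alternative}
If $r=\conv(p)<\infty$, then at least one of the following holds:
\begin{enumerate}[(\ref{cor-alternative}.1)]
\item $\foc_*(p)=r$;
\item some geodesic of length at most $2r$ with both endpoints on $S_r(p)$ contains a pair of conjugate points;
\item there is a non-trivial geodesic loop at $p$ of length at most $4r$.
\end{enumerate}
\end{corollary}

Let us outline the proof of Lemma \ref{lem-sphere}. The proof of \eqref{ineq-xu} minimizes a perimeter over the cut locus of one point and applies the generalized Klingenberg lemma of \cite{ISS,Xu16}. The minimizer may lie outside $B_r(p)$, which is why larger balls appear. We work instead with the space of all geodesics of length at most $2r$ whose endpoints lie on the sphere. Shortening the broken paths through $p$ produces a connected component of this space which contains one geodesic for each pair of endpoints. A shortest geodesic outside this component would meet the sphere orthogonally from outside, and would extend to a loop at $p$ of length at most $4r$. So there is no other component, and the sphere contains no cut pair. A connectedness argument then carries this to the interior.

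\begin{remark}
Several ingredients are classical. We shorten paths in the finite-dimensional model of \cite[\S16]{Mi}, and the lifting argument for Theorem \ref{thm-length} is in the spirit of Klingenberg's long homotopy lemma \cite{Kl}. Morse theory is used in a similar way to prove uniqueness of geodesics in simple manifolds, whose boundary is strictly convex (\cite[\S3.8]{PSU}). For non-trapping results on surfaces with non-convex boundary, see \cite{GMT}.
\end{remark}

Section 2 reduces strong convexity to \eqref{cond-necessary} and the absence of cut pairs. In Section 3 we prove Lemma \ref{lem-sphere}, Theorems \ref{thm-main} and \ref{thm-length}, and the corollaries. Section 4 contains the examples that prove Theorem \ref{thm-optimal}.

\section{Preliminaries on Focal Radius and Cut Pairs}
Let $\pi:UM\to M$ be the unit tangent bundle and $c:UM\to(0,\infty]$ the cut time. We use the following standard facts (\cite[Chapters 10, 11 and 13]{dC}). The function $c$ is continuous. Two points form a cut pair if and only if they are joined by two minimal geodesics or are conjugate along one, so the relation is symmetric. A geodesic containing a pair of conjugate points contains a cut pair. We also use that the points joined to $x$ by two minimal geodesics are dense in the cut locus of $x$ (\cite{Bi,Wo}).

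Let $\gamma:[0,T]\to M$ be a unit-speed geodesic without conjugate points, and let $I(V,V)=\int_0^T(|V'|^2-\langle R(V,\gamma')\gamma',V\rangle)\,dt$. If $V$ is a piecewise smooth normal field with $V(0)=0$, and $J$ is the Jacobi field with the same end values, then the index lemma states that
\begin{equation}\label{ineq-index}
I(V,V)\ge I(J,J)=\langle J',J\rangle(T),
\end{equation}
with equality only if $V=J$. When $T<c(\gamma'(0))$, the right side is the Hessian of $d(\gamma(0),\cdot)$ evaluated on $J(T)$. In particular $d(q,\cdot)^2$ is smooth and strictly convex on $B_s(q)$ for $s\le\min\{\foc(q),\inj(q)\}$.

If $T=\foc(q)$ is finite, then $T<\conj(q)$, and some Jacobi field as in the definition satisfies $\langle J',J\rangle(T)=0$ and $J(T)\ne0$ (\cite{Dib}).

\begin{lemma}[cf.\ {\cite[Lemma 2.5]{Dib}}]\label{lem-index}
Let $\gamma$ be a geodesic of length $L$ from $x$ to $y$. If $\foc(x),\foc(y)\ge L/2$, then its index form is non-negative on normal fields vanishing at both ends. If both inequalities are strict, then the form is positive definite, and $\gamma$ contains no pair of conjugate points.
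\end{lemma}
\begin{proof}
Let $V$ be such a field. Apply \eqref{ineq-index} to the two halves of $\gamma$, each parametrized towards the midpoint. Each half contributes at least $\langle J',J\rangle(L/2)\ge0$, where $J$ is the corresponding Jacobi field. Under the strict hypothesis, a contribution vanishes only if $V=J=0$ on that half.
\end{proof}

Following \cite{Xu}, let $R_c(p)$ be the supremum of those $r$ for which $B_r(p)$ contains no cut pair. Then $R_c(p)\le\inj(p)$. If the closed ball $\bar B_r(p)$ contains no cut pair, then $R_c(p)>r$, by compactness and the continuity of $c$.

The next statement turns the two-sided bound in \cite[Proposition 2.1]{Xu} into an equality. The arguments are those of \cite{Dib,Xu}, and we include them for completeness.

\begin{proposition}\label{prop-formula}
For $0<r<\infty$, the ball $B_r(p)$ is strongly convex if and only if $r\le\min\{\foc_*(p),R_c(p)\}$. Hence
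$$\conv(p)=\min\{\foc_*(p),R_c(p)\}.$$
\end{proposition}
\begin{proof}
Assume that $B_r(p)$ is strongly convex. By the density statement above it contains no cut pair, so $r\le R_c(p)$. Suppose that $T=\foc(q)<r-d(p,q)$ for some $q$. Choose a unit-speed geodesic $\gamma$ from $q$ and a normal Jacobi field $J$ with $J(0)=0$, $J(T)\neq0$ and $\langle J',J\rangle(T)=0$. For small $\epsilon>0$ and $q'=\gamma(-\epsilon)$, the ball $\bar B_{T+\epsilon}(q')$ lies in $B_r(p)$. Hence $\gamma|_{[-\epsilon,T]}$ is minimal and contains no cut point of $q'$.

Extend $J$ by zero on $[-\epsilon,0]$. The resulting field has index form zero and is not a Jacobi field. By \eqref{ineq-index}, $\Hess d(q',\cdot)(J(T),J(T))<0$. So the geodesic $\alpha$ with $\alpha'(0)=J(T)$ satisfies $\alpha(t)\in B_{T+\epsilon}(q')$ for small $t\neq0$, while $\alpha(0)\notin B_{T+\epsilon}(q')$. This contradicts the convexity of $B_{T+\epsilon}(q')$. Therefore $r\le\foc_*(p)$.

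Conversely, let $r\le\min\{\foc_*(p),R_c(p)\}$ and $B_s(q)\subset B_r(p)$. Since $r\le\inj(p)$, a radial geodesic through $q$ reaches $S_r(p)$ at distance $r-d(p,q)$ from $q$. Thus $s\le r-d(p,q)\le\foc(q)$. As $B_s(q)$ contains no cut pair, $d(q,\cdot)^2$ is convex on it, and any $x,y\in B_s(q)$ are joined by a unique minimal geodesic, depending continuously on $(x,y)$. The set of pairs for which this geodesic lies in $B_s(q)$ is non-empty and open. It is also closed, because along such a geodesic $d(q,\cdot)\le\max\{d(q,x),d(q,y)\}$. So it contains all pairs, and $B_s(q)$ is convex.
\end{proof}

\section{Klingenberg's Lemma for a Distance Sphere}
In the first three lemmas of this section we fix a regular sphere $S=S_r(p)$ and write $B=B_r(p)$. Since $r<\inj(p)$ and $n\ge2$, the set $S$ is a smooth connected hypersurface. For $x\in S$, let $x^*\in S$ be the other endpoint of the diameter starting at $x$.

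For $v\in T_xM$ let $\gamma_v(t)=\exp_x(tv)$, $0\le t\le1$, and let $e(v)=(x,\exp_xv)$. The map $e:TM\to M\times M$ is a local diffeomorphism at $v$ exactly when the endpoints of $\gamma_v$ are not conjugate along it. Let $\hat G$ be the set of such $v$ with $e(v)\in S\times S$. Then $\hat G$ is a manifold, and $e:\hat G\to S\times S$ is a local diffeomorphism. By regularity, $\hat G$ contains the compact set
$$G=\{v\in TM:\ e(v)\in S\times S,\ |v|\le2r\}.$$

\begin{lemma}\label{lem-section}
There is a continuous map $s:S\times S\to G$ such that
\begin{enumerate}[(\ref{lem-section}.1)]
\item $e(s(x,y))=(x,y)$ for all $x,y\in S$;
\item $s(x,x)=0\in T_xM$;
\item $\gamma_{s(x,x^*)}$ is the diameter from $x$ to $x^*$, and $|s(x,y)|<2r$ if $y\ne x^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an even integer $k$ with $2r/\sqrt k<\inj(\bar B_{2r}(p))$. On $S\times M^{k-1}\times S$ consider
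$$E(x_0,\dots,x_k)=k\sum_{i=1}^kd(x_{i-1},x_i)^2,\qquad P=\{E\le4r^2\}.$$
On $P$ we have $\sum d(x_{i-1},x_i)\le2r$, so all $x_i$ lie in $\bar B_{2r}(p)$, and also $d(x_{i-1},x_i)\le2r/\sqrt k$. Hence $P$ is compact and $E$ is smooth near $P$. Write $w=(x_0,x_k)$ and $\xi=(x_1,\dots,x_{k-1})$. Let $\Phi_\tau$ be the negative gradient flow of $E$ in the variable $\xi$, with $w$ fixed. It preserves $P$ and is defined there for all $\tau\ge0$.

The stationary points in $P$ are the tuples $(\gamma_v(i/k))_i$ with $v\in G$. We identify such a tuple with $v$, and then $E(v)=|v|^2$. The Hessian of $E$ in $\xi$ at $v$ has the same index and nullity as the geodesic $\gamma_v$ (\cite[\S\S14--16]{Mi}). Since $S$ is regular, it is positive definite.

\begin{claim*}
For each $z\in P$ the limit $\sigma(z)=\lim_{\tau\to\infty}\Phi_\tau(z)$ exists, and $\sigma:P\to G$ is continuous.
\end{claim*}

By compactness, the flow line of $z$ accumulates at a stationary point $z_0=(w_0,\xi_0)$. By the implicit function theorem there are an open neighborhood $W$ of $w_0$ and a small coordinate ball $V$ about $\xi_0$ such that, for $w\in W$, the function $E(w,\cdot)$ has exactly one critical point $\xi(w)$ in $\bar V$, and $\xi(w)$ is continuous in $w$. As $\xi_0$ is a strict local minimum, we may also arrange that $E>E(z_0)+\eta$ on $W\times\partial V$ for some $\eta>0$. A flow line which enters the open set
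$$N=\{(w,\xi)\in W\times V:\ E(w,\xi)<E(z_0)+\eta\}$$
cannot leave it, and therefore converges to $(w,\xi(w))$. Now $\Phi_\tau(z)\in N$ for some $\tau$, and the same holds for all points of $P$ near $z$. This proves the claim.

For $x,y\in S$, take the path that runs radially from $x$ to $p$ and then radially to $y$, and divide it into $k$ equal parts. Since $k$ is even, this gives a point $z_{xy}\in P$ with $E(z_{xy})=4r^2$. Define $s(x,y)=\sigma(z_{xy})$. This map is continuous and satisfies (\ref{lem-section}.1). The point $z_{xy}$ is stationary exactly when $y=x^*$, which gives (\ref{lem-section}.3).

Finally, for $0\le a\le r$, let $z^a\in P$ be obtained in the same way from the path that runs from $x$ a distance $a$ towards $p$ and then returns. The map $a\mapsto\sigma(z^a)$ is continuous and takes values in the discrete set $G\cap e^{-1}(x,x)$. Hence $s(x,x)=\sigma(z^r)=\sigma(z^0)=0$.
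\end{proof}

\begin{lemma}\label{lem-loop}
If $l(p)>4r$, then $G=s(S\times S)$.
\end{lemma}
\begin{proof}
The set $\Sigma=s(S\times S)$ is compact. It is open in $\hat G$, being the image of a continuous section of a local diffeomorphism. Suppose that the compact set $G\setminus\Sigma$ is not empty, and let $v$ be an element of least norm in it. Then $v\neq0$ by (\ref{lem-section}.2).

The set $\hat G\setminus\Sigma$ is open in $\hat G$, and its elements outside $G$ have norm greater than $2r$. So $v$ is a local minimum of the norm on $\hat G$. Because $e$ is a local diffeomorphism onto $S\times S$, the two endpoints $x,y$ of $\gamma_v$ can be moved independently along $S$. By the first variation formula, $\gamma_v$ is orthogonal to $S$ at both ends.

Suppose that $\gamma_v$ starts into $B$. Then it follows the diameter from $x$, which does not meet $S$ again before length $2r$. Since $|v|\le2r$, we get $v=s(x,x^*)\in\Sigma$, a contradiction. For the same reason $\gamma_v$ cannot arrive at $y$ from inside $B$. Hence the radial segment from $p$ to $x$, the geodesic $\gamma_v$, and the radial segment from $y$ to $p$ fit together smoothly. They form a geodesic loop at $p$ of length $2r+|v|\le4r$, contrary to the hypothesis.
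\end{proof}

\begin{lemma}\label{lem-interior}
If $S$ contains no cut pair and the diameters of $\bar B$ are minimal, then $\bar B$ contains no cut pair.
\end{lemma}
\begin{proof}
We have to show that
$$A=\{u\in UM:\ \pi(u)\in\bar B,\ c(u)<\infty,\ \exp(c(u)u)\in\bar B\}$$
is empty. On $A$ we have $c\le2r$, so $A$ is closed by the continuity of $c$.

Fix $x\in S$. No cut point of $x$ lies on $S$, so $A\cap U_xM$ is also open in $U_xM$. The inward normal $u$ at $x$ satisfies $c(u)>2r$, because the diameter is minimal and $x^*$ is not a cut point of $x$. So $u\notin A$. Since $U_xM$ is connected, $A\cap U_xM=\emptyset$.

By the symmetry of the cut relation, both points of any cut pair in $\bar B$ now lie in the open ball $B$. Hence $A$ is open in $UM$. As $UM$ is connected and $A\ne UM$, the set $A$ is empty.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-sphere}]
By Lemma \ref{lem-loop}, the only geodesic of length at most $2r$ from $x\in S$ to $y\in S$ is $\gamma_{s(x,y)}$. Since $d(x,y)\le2r$, it is the unique minimal geodesic between these points, and it has no conjugate points by regularity. So $S$ contains no cut pair, and the diameters are minimal. Now apply Lemma \ref{lem-interior}.
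\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Necessity follows from Proposition \ref{prop-formula}. Conversely, assume \eqref{cond-necessary}. Then $\foc(p)\ge r$, so $\conj(p)>r$, and $\inj(p)>r$ by \eqref{eq-kling}. By Lemma \ref{lem-index} the sphere $S_r(p)$ is regular. Lemma \ref{lem-sphere} gives $R_c(p)>r$, and $B_r(p)$ is strongly convex by Proposition \ref{prop-formula}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor-local} and \ref{cor-twosided}]
Let $r>0$ be smaller than the right side of \eqref{ineq-local}. Then $r<\frac14l(p)$ and $\foc>r$ on $\bar B_r(p)$, so $B_r(p)$ is strongly convex by Theorem \ref{thm-main}. This proves \eqref{ineq-local}.

If $0<r<\frac12\min\{\foc_*(p),\inj(p)\}$, then $r<\frac14l(p)$, and $\foc\ge\foc_*(p)-r>r$ on $\bar B_r(p)$. So Theorem \ref{thm-main} also gives the lower bound in \eqref{ineq-twosided}. The upper bound follows from Proposition \ref{prop-formula} and $R_c(p)\le\inj(p)$.
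\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-alternative}]
Suppose that all three statements fail. Then $\foc_*(p)>r$ and $l(p)>4r$, so $\inj(p)>r$ by \eqref{eq-kling}, and $S_r(p)$ is regular. Lemma \ref{lem-sphere} gives $R_c(p)>r$. Thus $\conv(p)>r$ by Proposition \ref{prop-formula}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-length}]
We keep the notation of Lemma \ref{lem-section}, which makes no assumption on $l(p)$. We first treat geodesics starting at a point $x\in S$.

The map $y\mapsto s(x,y)$ is a continuous right inverse of $\exp_x$ with values at regular points, and hence a smooth embedding of $S$ into $T_xM$. By the Jordan--Brouwer theorem its image $\Sigma_x$ is the boundary of a bounded open set $D$, and $|v|<2r$ on $D$. Every point of $\bar D$ lies on a segment from $0$ to a point of $\Sigma_x\subset G$. By regularity, $\exp_x$ is non-singular on $\bar D$.

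The inward normal field of $S$ lifts to a continuous vector field $\nu$ along $\Sigma_x$, transverse to $\Sigma_x$. At the point $s(x,x^*)$, which has norm $2r$, the vector $-\nu$ points radially away from $0$, and so out of $\bar D$. Since $\Sigma_x$ is connected, $\nu$ points into $D$ everywhere.

For $y\in S$, lift the radial segment from $y$ to $p$ through $\exp_x$, starting at $s(x,y)$. The lift enters $D$. It cannot return to $\Sigma_x$, because the segment does not return to $S$. As $\exp_x$ is non-singular on the compact set $\bar D$, the whole segment lifts, and the lift depends continuously on $y$. Its endpoint lies in the finite set $\bar D\cap\exp_x^{-1}(p)$, and so is independent of $y$. These lifts define a continuous map
$$\psi:\bar B\to\bar D,\qquad \exp_x\circ\,\psi=\mathrm{id},\qquad\psi(x)=s(x,x)=0.$$
If $v\in T_xM$ and $\gamma_v$ lies in $\bar B$, then $\psi(\gamma_v(t))=tv$ by uniqueness of lifts. Hence $v\in\bar D$ and $|v|\le2r$. If $|v|=2r$, then $v\in\Sigma_x$, and $\gamma_v$ is a diameter by (\ref{lem-section}.3).

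Now suppose that a geodesic in $\bar B$ has length greater than $2r$, and extend it to the maximal interval on which it stays in $\bar B$. A finite endpoint of this interval would be mapped to $S$, which is impossible by the first part. So the interval is $\mathbb R$, and for the same reason the geodesic never touches $S$. Let $A\subset UM$ be the set of vectors whose complete geodesics lie in $\bar B$. This set is closed. It is also open: if $u\in A$, then for $u'$ near $u$ the initial segment of length $3r$ lies in $B$, and so $u'\in A$ by what we have just shown. Since $A$ contains no vector based on $S$ and $UM$ is connected, $A$ is empty. This contradiction proves the bound.

Finally, a geodesic of length $2r$ in $\bar B$ cannot be prolonged inside $\bar B$. It therefore starts on $S$ and is a diameter.
\end{proof}

We close this section with two refinements.

\begin{remark}
Only loops of Morse index zero matter. Indeed, a loop at $p$ that is $C^1$-close to the one found in Lemma \ref{lem-loop} crosses $S$ near $x$ and near $y$. Its first and last parts have length at least $r$ each. Since $\gamma_v$ has no conjugate points, the Gauss lemma shows that the middle part has length at least $|v'|$ for some $v'\in\hat G$ near $v$, and $|v'|\ge|v|$. So the loop in Lemma \ref{lem-loop} has index zero. Also, if $\foc(p)\ge r$, every geodesic loop at $p$ of length at most $2r$ has index zero by Lemma \ref{lem-index}. Hence Theorem \ref{thm-main}, Corollary \ref{cor-local} and Lemma \ref{lem-sphere} remain true if $l(p)$ is replaced by the infimum of the lengths of non-trivial geodesic loops at $p$ of index zero.
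\end{remark}

\begin{remark}
Let $\kappa(p)$ be the infimum of those $r>0$ for which $S_r(p)$ is not regular. Lemma \ref{lem-sphere} and Proposition \ref{prop-formula} give
$$\conv(p)\ge\min\{\foc_*(p),\kappa(p),\tfrac14l(p)\}.$$
Equality holds whenever $\conv(p)<\frac12\min\{\foc(p),\inj(p)\}$. For otherwise $\kappa(p)<\conv(p)$, and for some $r<\conv(p)$ there is a geodesic of length at most $2r$, with endpoints on $S_r(p)$, which contains conjugate points. It lies in $\bar B_{2r}(p)$, where $d(p,\cdot)^2$ is convex, and hence in $\bar B_r(p)$. This contradicts $r<R_c(p)$.
\end{remark}

\section{Optimality of the Estimates}
It suffices to give examples on surfaces. Indeed, in $M\times\mathbb R^{n-2}$ the geodesics and Jacobi fields split, so $\foc(q,w)=\foc(q)$, and two points form a cut pair exactly when their $M$-components do. Hence $l$, $\inj$, $R_c$, $\foc_*$ and the focal radius of balls are the same at $(p,0)$ as at $p$. By Proposition \ref{prop-formula}, so is $\conv$.

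In the first three examples $M$ is $\mathbb R^2$ with a smooth metric $dt^2+f(t)^2d\theta^2$, where $f>0$ on $(0,\infty)$, and $p$ is the origin. Then $t=d(p,\cdot)$, $\inj(p)=l(p)=\infty$, and the Gauss curvature is $K=-f''/f$.

\begin{example}[A neck]\label{ex-neck}
Let $0<\delta<\frac14$, and choose $f$ with $f(t)=t$ on $[0,1]$ and $f(1+\delta)=\delta$. The ball $B_1(p)$ is flat, so $\foc(q)\ge1-d(p,q)$ for all $q$, and $\foc_*(p)\ge1$.

Let $\frac12+2\delta<r<1$. The endpoints of a diameter of $\bar B_r(p)$ are joined by the curve that goes out to the circle $t=1+\delta$, follows half of it, and comes back. This curve has length
$$2(1+\delta-r)+\pi\delta<2r.$$
So the diameter is not minimal and contains a cut pair. Hence $\conv(p)\le\frac12+2\delta$.
\end{example}

\begin{example}[A thin shell]\label{ex-shell}
Fix $b,\delta>0$ and a large number $N$. Choose $f$ such that
$$f(t)=t\ \text{ on }[0,b+\delta],\qquad f'\ge1,\qquad f(t)\le t+1,\qquad f'(b+2\delta)=N.$$
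We show that $\foc(B_b(p))=\infty$ and $b\le\conv(p)\le b+4\delta$.

Let $\gamma(\tau)$ be a unit-speed geodesic starting in $B_b(p)$. Let $y$ solve $y''+Ky=0$ along $\gamma$, with $y(0)=0$ and $y'(0)=1$. We need $y'>0$ on $(0,\infty)$. The field $X=f\partial_t$ satisfies $\nabla X=f'\,\mathrm{id}$. Therefore $j=\langle X,\gamma'\rangle$ satisfies
$$j'=f'\ge1,\qquad j''+Kj=0,\qquad y'j-yj'=\beta,$$
where $\beta=j(0)$. If $\tau_0$ is slightly larger than $\max\{0,-\beta\}$, then $\gamma|_{[0,\tau_0]}$ lies in the flat disc, and there $y=\tau$ and $j=\tau+\beta$. For $\tau\ge\tau_0$ we have $j\ge\tau+\beta>0$ and
$$\Bigl(\frac yj\Bigr)'=\frac\beta{j^2},\qquad y'=\frac yj\,j'+\frac\beta j.$$
If $\beta\ge0$, these identities give $y'>0$. If $\beta<0$, then
$$\frac yj\ge\frac{\tau_0}{\tau_0+\beta}+\beta\int_{\tau_0}^\tau\frac{d\rho}{(\rho+\beta)^2}=1-\frac\beta{\tau+\beta}\ge1-\frac\beta j,$$
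and so $y'\ge1$. Thus $\foc(B_b(p))=\infty$, and $\conv(p)\ge b$ by Corollary \ref{cor-local}.

Now let $q$ be a point at distance $t_1=b+3\delta$ from $p$. Along the meridian from $q$ towards $p$, the function $f(t)\int_t^{t_1}f^{-2}$ is the length of a normal Jacobi field vanishing at $q$. At $t=b+2\delta$ its derivative in the inward direction is
$$\frac1f-f'\int_t^{t_1}f^{-2}\le\frac1b-\frac{N\delta}{(t_1+1)^2},$$
which is negative for large $N$. Hence $\foc(q)\le\delta$ and $\conv(p)\le\foc_*(p)\le b+4\delta$. Here $U=M$, so the right side of \eqref{ineq-xu} is at most $\delta$.
\end{example}

\begin{example}[A spherical cap]\label{ex-cap}
Let $0<\delta<a/2$ and $k=\pi/(2a)$. Take a smooth function $0\le\chi\le1$ equal to $1$ on $[0,a-\delta]$ and to $0$ on $[a,\infty)$. Let $f''=-k^2\chi f$, $f(0)=0$, $f'(0)=1$. By Sturm comparison, $f>0$ and $f'\ge0$ on $(0,a]$, and $f$ is affine afterwards, so $f>0$ on $(0,\infty)$. Since $K\le k^2$, we have $\foc(M)\ge a$. If $d(p,q)=\delta$, the geodesic of length $a$ from $q$ through $p$ stays in the region where $K=k^2$. Hence $\foc(q)=a$ and $\conv(p)\le a+\delta$.
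\end{example}

\begin{example}[A cylinder and a cusp]\label{ex-cusp}
On the flat cylinder of circumference $\lambda$ we have $\foc\equiv\infty$, $l(p)=\lambda$ and $\conv(p)=R_c(p)=\lambda/4=\frac12\inj(p)$.

Next let $M$ be the quotient of the hyperbolic upper half-plane by $z\mapsto z+1$, and let $p$ be the image of $ih$, where $h>0$. Again $\foc\equiv\infty$, and $\inj(p)=\frac12l(p)=\arsinh\frac1{2h}$. If $z,w$ lie in the strip $|\operatorname{Re}|<\frac14$, then $d(z,w)<d(z,w+m)$ for all integers $m\ne0$. So the image of the strip contains no cut pair. The strip contains the ball of radius $\arsinh\frac1{4h}$ about $ih$, and hence
$$\conv(p)=R_c(p)\ge\arsinh\tfrac1{4h}.$$
Thus $\conv(p)/\inj(p)\to1$ as $h\to0$. Comparing with a cylinder having the same $l(p)$, we see that no formula can express $\conv(p)$ through $l(p)$ and the values of $\foc$ alone.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm-optimal}]
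The infimum in (\ref{thm-optimal}.1) is at least $\min\{a,b,\frac14\lambda\}$ by Corollary \ref{cor-local}. Example \ref{ex-cap}, Example \ref{ex-shell} and the cylinder all satisfy the two constraints, and show that it is at most $a$, $b$ and $\frac14\lambda$ respectively.

The first statement of (\ref{thm-optimal}.2) is Example \ref{ex-neck}. For the second, let $0<c<1$ and choose $\delta$ and $r$ with $\frac12+2\delta<r<\frac1{1+c}$. In that example $l(p)=\infty$, condition \eqref{cond-necessary} holds, and $\foc\ge1-r>cr$ on all of $\bar B_r(p)$. Yet $B_r(p)$ is not strongly convex.

For (\ref{thm-optimal}.3), suppose first that the minimum is $\foc_*(p)$. Then the lower bound is sharp by Example \ref{ex-neck}, and the upper bound is attained on the round sphere. When the minimum is $\inj(p)$, the lower bound is attained on the cylinder, and the upper bound is sharp by the cusp in Example \ref{ex-cusp}.
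\end{proof}

\begin{thebibliography}{99}
\bibitem{Bi} R. L. Bishop, \emph{Decomposition of cut loci}, Proc. Amer. Math. Soc. \textbf{65} (1977), 133--136.
\bibitem{dC} M. P. do Carmo, \emph{Riemannian Geometry}, Birkh\"auser, Boston, 1992.
\bibitem{Dib} J. Dibble, \emph{The convexity radius of a Riemannian manifold}, Asian J. Math. \textbf{21} (2017), 169--174; arXiv:1412.0341.
\bibitem{GMT} C. Guillarmou, M. Mazzucchelli and L. Tzou, \emph{Boundary and lens rigidity for non-convex manifolds}, arXiv:1711.10059.
\bibitem{Gu} R. Gulliver, \emph{On the variety of manifolds without conjugate points}, Trans. Amer. Math. Soc. \textbf{210} (1975), 185--201.
\bibitem{ISS} N. Innami, K. Shiohama and T. Soga, \emph{The cut loci, conjugate loci and poles in a complete Riemannian manifold}, Geom. Funct. Anal. \textbf{22} (2012), 1400--1406.
\bibitem{Kl59} W. Klingenberg, \emph{Contributions to Riemannian geometry in the large}, Ann. of Math. (2) \textbf{69} (1959), 654--666.
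\bibitem{Kl} W. Klingenberg, \emph{Riemannian Geometry}, 2nd ed., de Gruyter, Berlin, 1995.
\bibitem{Mi} J. Milnor, \emph{Morse Theory}, Ann. of Math. Studies 51, Princeton University Press, 1963.
\bibitem{PSU} G. P. Paternain, M. Salo and G. Uhlmann, \emph{Geometric Inverse Problems, with Emphasis on Two Dimensions}, Cambridge University Press, 2023.
\bibitem{Wh} J. H. C. Whitehead, \emph{Convex regions in the geometry of paths}, Quart. J. Math. \textbf{3} (1932), 33--42.
\bibitem{Wo} F.-E. Wolter, \emph{Distance function and cut loci on a complete Riemannian manifold}, Arch. Math. \textbf{32} (1979), 92--96.
\bibitem{Xu16} S. Xu, \emph{On conjugate points and geodesic loops in a complete Riemannian manifold}, J. Geom. Anal. \textbf{26} (2016), 2221--2230; arXiv:1401.5549.
\bibitem{Xu} S. Xu, \emph{Local estimate on convexity radius and decay of injectivity radius in a Riemannian manifold}, arXiv:1704.03269.
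\end{thebibliography}

\end{document}
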